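# Non-stationary dynamics of coupled pendula without averaging: rigorous thresholds of energy exchange and localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two identical pendula joined by a weak torsional spring pass from energy exchange to localization through two transitions. At finite amplitude this scenario has been described by averaging, with no control of the error. Here both transitions are treated in the original equations of motion, with coupling $\kappa\le1/4$ and energy $E$. The first transition is shown to be global: an oscillation in which one pendulum keeps the larger energy forever exists if and only if $\kappa<E/8$. For the second, one pendulum receives an impulse of any energy up to its separatrix value $E=2$. We prove that the resulting Limiting Phase Trajectory is exactly homoclinic to the in-phase mode at a critical coupling, and that every such coupling satisfies $E/16<\kappa<E/(16-\frac43E-\frac16E^2)$ and $\kappa=E/16+E^2/256+O(E^3)$. The energy transfer is exactly complete for an infinite sequence of couplings that accumulates at the transition.

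---

Coupled pendula are the elementary cell of the Frenkel–Kontorova chain and of Josephson junction arrays [1,2], and a standard setting for the competition between beats and localization. The quasi-linear theory of this competition is well established [3–6]. As the coupling decreases, one Nonlinear Normal Mode (NNM) loses stability. At half that coupling, the trajectory that starts with all the energy in one oscillator meets the unstable mode. Manevitch [5] named this trajectory the Limiting Phase Trajectory (LPT). Manevitch and Romeo [7] carried the picture over to large pendulum amplitudes by a single-harmonic multiple-scale procedure, and expressed both thresholds through Bessel functions. Their method was developed further in [8,9]. Gendelman and Sapsis [10] recast the LPT criterion in action–angle variables (see also [11]). For spring-connected pendula, Markeev studied periodic, asymptotic and quasi-periodic motions of small amplitude [12], and the linear stability of the in-phase mode at any amplitude [13]. Slow energy transfer has been proved for pendulum lattices with specially localized couplings [14].

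At large amplitude, however, the coupling at the second transition is not a small parameter. The averaged theories then give no error bound, and they do not show that the coalescence of the LPT with a separatrix takes place in the original system. We address both questions using complex amplitudes that obey simple exact equations. These lead to two quantities that change monotonically from swing to swing, and that replace the additional integral of the averaged problem. All results below are analytical.

We consider the model of [7],

$$\ddot q_j+\sin q_j+\kappa(q_j-q_{3-j})=0,\qquad j=1,2,\tag{1}$$

with $0<\kappa\le1/4$. The pendulum energies are $h_j=\frac12\dot q_j^2+1-\cos q_j$, and the total energy is $E=h_1+h_2+\frac\kappa2(q_1-q_2)^2>0$. Put

$$x=\frac{q_1+q_2}4,\quad y=\frac{q_1-q_2}4,\quad u=\sin x,\quad v=\sin y,\quad w=v^2,\quad \lambda=2\kappa,\quad e=\frac E4 .$$

Then

$$\ddot x=-\tfrac12\sin2x\cos2y,\qquad \ddot y=-\tfrac12\cos2x\sin2y-\lambda y,\tag{2}$$

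$$e=\dot x^2+\dot y^2+u^2+w-2u^2w+\lambda y^2 .\tag{3}$$

The potential in (3) equals $\frac12+\lambda\pi^2/16$ on $|y|=\pi/4$. On $|x|=\pi/2$ it is $\cos^2y+\lambda y^2$, which decreases to the same value as $|y|$ grows to $\pi/4$. Hence for

$$E<E_*=2+\kappa\pi^2/2$$

a motion cannot leave the rectangle $|x|<\pi/2$, $|y|<\pi/4$. Only these oscillations are considered. The value $E_*$ is the energy needed to hold one pendulum inverted while the other hangs down.

We introduce complex amplitudes $A,B$ of the in-phase and out-of-phase components, and real variables $D,M,g$:

$$A=\dot x+iu\cos y,\quad B=\dot y+iv\cos x,\quad \bar AB=D+iM,\quad g=|B|^2+\lambda y^2 .\tag{4}$$

Since $A\pm B=\frac12\dot q_{1,2}+i\sin\frac12q_{1,2}$, we have

$$e=|A|^2+g,\qquad h_1-h_2=8D,\qquad 4M=\sqrt{h_1h_2}\,\sin\delta,$$

where $\delta=\arg(A+B)-\arg(A-B)$ is the phase shift between the pendula. Explicitly, $D=\dot x\dot y+uv\cos x\cos y$ and $M=\dot uv-u\dot v$. Equations (2) give

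$$\ddot u=-u\,[\dot x^2+(1-u^2)(1-2w)],\qquad \ddot v=-v\,[\dot y^2+(1-w)(1-2u^2)+\lambda y\cot y],$$

and direct differentiation yields

$$\dot g=-2uvM,\qquad \dot M=uv\,\Omega,\qquad \dot D=-\lambda y\dot x,\tag{5}$$

$$\Omega=|B|^2-|A|^2+\lambda y\cot y=2g-e+\lambda-\lambda\psi,\qquad \psi=1+y^2-y\cot y .$$

The first two equations (5) combine into the identity on which the analysis rests:

$$K=M^2+g^2-(e-\lambda)g,\qquad \dot K=\lambda\psi\,\dot g .\tag{6}$$

The relation $D^2+M^2=|A|^2|B|^2$ gives in addition

$$K+D^2=\lambda\,[\,g-y^2(e-g)\,].\tag{7}$$

Unless stated otherwise we now take $E\le2$, and we exclude the in-phase NNM ($B\equiv0$) and the out-of-phase NNM ($A\equiv0$). Both modes are invariant, so $D$ and $M$ never vanish together. By (3),

$$\cos2x\cos2y=1-2e+2(\dot x^2+\dot y^2+\lambda y^2)>0,$$

so $u^2<\frac12$, $w<\frac12$ and $\ddot y/y\le-\lambda$. The zeros of $y$ are therefore simple and at most $\pi/\sqrt\lambda$ apart. We call the motion between consecutive zeros a *swing*. It consists of a rising leg, on which $w$ grows, and a falling leg.

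Two elementary estimates will be needed. Let $\rho=y/(\sin y\cos y)=\sum_{k\ge0}\frac{(2k)!!}{(2k+1)!!}w^k$, so that $1\le\rho\le1+\frac{2w}{3(1-w)}$. Then $d\psi/dw=\rho+(\rho-1)/(2w)$ and $\psi\le y^2+w$. Also $\psi(\pi/4)<1$ and $g>\lambda y^2+w/2$. Consequently

$$0\le\psi<1,\qquad 0<\frac{d\psi}{dw}\le\frac43+\frac w{1-w},\qquad \lambda\psi<g .\tag{8}$$

Next, (3) implies $|\dot x|<\cos x\cos y$. If $|\dot x\dot y|\ge|uv|\cos x\cos y$, it follows that $\dot y^2\ge u^2w$, and hence $g\ge w$. In particular,

$$g\ge w\quad\text{if } D=0,\ \text{ or if } D>0 \text{ and } uv<0 .\tag{9}$$

We also note that $D$ changes sign at each of its zeros $t_*$. This is clear if $\dot D\ne0$. If $D=\dot D=0$, then $AB\ne0$ forces $y=\dot x=0$. In that case $x$ is even and $y$ is odd about $t_*$, so that

$$q_1(t_*+s)=q_2(t_*-s)\quad\text{for all } s,\tag{10}$$

and the nonconstant analytic function $D$ is odd about $t_*$.

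By an LPT we mean a solution of (1) with $q_2(0)=\dot q_2(0)=0$. Write $h=h_1(0)$ and $H=h+\kappa q_1(0)^2$. Initially $A=B$, and so

$$M=0,\quad D=\frac h8,\quad \Omega>0,\quad g=g_0=\frac H8,\quad K=K_0=g_0\Big(\lambda-\frac h8\Big).\tag{11}$$

Since $uv>0$ for small $t>0$, the LPT immediately enters the sector

$$\Sigma=\{D>0,\ M>0\}.$$

Our task is to find out how a motion leaves this sector.

In $\Sigma$ the ratio $u/v$ increases, because its derivative is $M/w$. Over a complete swing it runs from $-\infty$ to $+\infty$. A swing thus opens with a *backward step*, where $uv<0$ and both $g$ and $K$ increase. There $D>0$ implies $\dot x\dot y>0$, so the step lies on the rising leg and $u^2$ decreases along it. The rest of the swing is a *forward arc*, where $uv>0$ and both $g$ and $K$ decrease. The initial part of an LPT, including $t=0$, also counts as a forward arc.

The imaginary part of $|B|^2A=B(D-iM)$ reads $|B|^2u\cos y=Dv\cos x-M\dot y$. Substituting this in (5), we obtain in $\Sigma$

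$$(1-w)\,\dot g\le n\,\dot w,\qquad n=\frac{M^2}{|B|^2}=e-g-\frac{D^2}{|B|^2}.\tag{12}$$

Hence $(e-g)/(1-w)$ does not decrease on a rising leg. If the subscript $z$ marks values at the zero of $y$ where the leg starts, then

$$g\le g_z+(e-g_z)\,w .\tag{13}$$

The following five properties control the backward steps.

*(i) Of two instants of one swing in $\Sigma$ with the same $w$, the later has smaller $D$, $g$ and $K$.*

By the symmetry $(x,y)\to(-x,-y)$ we may take $y>0$. Mark the rising and falling legs by $\uparrow$ and $\downarrow$. Since $u/v$ increases, $x_\downarrow>x_\uparrow$ at equal $y$. Integration of (5) by parts gives

$$D_\uparrow-D_\downarrow=\lambda y\,(x_\downarrow-x_\uparrow)+\lambda\int_y^{y_{\max}}(x_\downarrow-x_\uparrow)\,dy'>0 .\tag{14}$$

Let $G=g_\uparrow-g_\downarrow$. By (6), $K_\uparrow-K_\downarrow=\lambda\psi G+\lambda\int_y^{y_{\max}}G\,d\psi$. Then (7) becomes

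$$y\cot y\;G=\frac{D_\uparrow^2-D_\downarrow^2}{\lambda}+\int_y^{y_{\max}}G\,d\psi .$$

This Volterra equation has a positive bounded kernel and a positive free term. Successive approximations give $G>0$, and then $K_\uparrow>K_\downarrow$.

*(ii) A motion that stays in $\Sigma$ forever has $g\to0$, that is, it tends to the in-phase NNM. No motion stays forever in $\{D>0,\ M<0\}$.*

By (i), the values of $D$ and $g$ at successive zeros of $y$ decrease. Suppose the limit of $g$ is positive. A limit point of the states at these zeros then has $AB\ne0$, and it starts a swing with $M\ge0$ and equal values of $D$ at the two ends. By (14), $x_\downarrow\equiv x_\uparrow$, so $u/v$ is a nonzero constant and $M\equiv0$. Equations (5) make $g$ constant and $\Omega\equiv0$. Then $\psi(y)$ is constant during a swing, which is impossible. Thus $g\to0$ at the zeros, and also between them, because the swings have bounded duration.

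If $D>0$ and $M<0$ forever, the sign in (14) is reversed. The values of $D$ at the zeros increase to a positive limit, and the same contradiction follows.

*(iii) If $K\le0$ at some instant of a forward arc, the motion leaves $\Sigma$ in finite time through $M=0$.*

The function $K$ is negative on the rest of that arc. By (i), it is negative and decreasing at all later zeros of $y$. Since $g\to0$ would imply $K\to0$, the exit time is finite by (ii).

On each later rising leg $K$ grows only during the backward step, so (6), (8) and (13) give $K\le K_z+\lambda w/2$ with $K_z<0$. By (i) the same bound holds on the falling leg. Thus $K<\lambda w/2$ at the exit. If $D$ vanished there, (7), (9) and $y^2\le w/(1-w)$ would give

$$K\ge\lambda\,[\,w-y^2(\tfrac12-w)\,]\ge\lambda w/2,$$

a contradiction.

*(iv) Let a complete falling leg in $\Sigma$ end at a zero of $y$ with $g_z\le\frac14$. Then each instant of the ensuing backward step has a partner on that leg with the same $g$ and a smaller $K$.*

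Now $\downarrow$ denotes the leg before the zero and $\uparrow$ the step after it, both parametrized by $w$. Fix an instant of the step, with $w=w_1$. By (9) and (13), $w_1\le\frac14+\frac14w_1$, so $w_1\le\frac13$. On either branch, integration of (2) gives

$$\dot y^2=g_z-\lambda y^2-\int_0^w(1-2u^2)\,dw',\qquad g=g_z+2\int_0^wu^2\,dw'-u^2w .\tag{15}$$

At the zero, $D>0$ and $M>0$ imply $u\dot x<0$. Hence $\sigma=u_\downarrow^2-u_\uparrow^2=c\sqrt w+O(w)$ with $c>0$. Up to and including a first zero of $\sigma$, (15) gives $\dot y_\downarrow^2>\dot y_\uparrow^2$. At such a zero (3) would give $\dot x_\downarrow^2<\dot x_\uparrow^2$. Since $|x_\uparrow|$ decreases with $w$, the difference $|x_\downarrow|-|x_\uparrow|$ would have a positive derivative there, which is impossible at a first zero. So $\sigma>0$ and $\dot y_\downarrow^2>\dot y_\uparrow^2$ throughout. In particular the falling leg extends beyond $w_1$.

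Put $G=g_\downarrow-g_\uparrow$ and $I=\int_0^wG\,d\psi$. By (15), $G=\frac c3w^{3/2}+O(w^2)$, which is positive for small $w$. We show that it stays positive up to $w_1$. Equations (6), (7) and (15) give

$$D_\downarrow^2-D_\uparrow^2=\lambda(y\cot y\;G+I),\qquad |B_\uparrow|^2\ge\lambda(w_1-w)+\tfrac12w\ge\lambda w_1 .$$

As long as $G>0$ we have $|B_\downarrow|>|B_\uparrow|$, and (12) yields

$$(1-w)\frac{dG}{dw}\ge n_\downarrow-n_\uparrow\ge-G-\frac{G+I}{w_1}.$$

Since $w_1\le\frac13$, this gives $w_1\,dG/dw\ge-2G-\frac32I$, while (8) gives $w_1\,dI/dw\le\frac{11}{18}G$. The ratio $\xi=I/G$ starts from zero and obeys

$$w_1\frac{d\xi}{dw}\le\frac{11}{18}+2\xi+\frac32\xi^2 .$$

It remains bounded for $w\le w_1$, because

$$\int_0^\infty\frac{d\xi}{\frac{11}{18}+2\xi+\frac32\xi^2}>\int_0^\infty\frac{d\xi}{\frac32(\xi+\frac23)^2}=1 .$$

Hence $G$ cannot vanish. At equal $g$, therefore, the falling leg has the smaller $w$ and the smaller $\psi$. The formula $K=K_z+\lambda\int_{g_z}^g\psi\,dg'$ proves the claim, including at the last instant of the step.

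*(v) Let $J=K-\frac23\lambda(g^2+g^3)$. Suppose that $J\ge0$ and $g\le\frac14$ at an instant $t_0$ of a forward arc, not later than the maximum of $w$. Then the motion leaves $\Sigma$ in finite time through $D=0$.*

Write $g=P+w\cos^2x$, with $P=\dot y^2+\lambda y^2>0$. The Cauchy–Schwarz inequality applied to $M=\dot x\,v\cos x-\dot y\,u\cos y$ gives $M^2\le g\,(\dot x^2+\dot y^2u^2\cos^2y/P)$. Since $K=M^2-g(|A|^2-\lambda)$,

$$K\le\lambda g\,\big(1-u^2y^2\cos^2y/P\big).$$

Thus $K\ge0$ implies $P\ge u^2w(1-w)$, and hence $g\ge w-\frac12w^2$. If also $g\le\frac14$, then $w<0.3$. In this range $\frac23+\frac1{2(1-w)}<2(1-\frac w2)^2$, so (8) gives

$$\psi\le\frac43w+\frac{w^2}{2(1-w)}<\frac43g+2g^2 .$$

Now $\dot J=\lambda(\psi-\frac43g-2g^2)\dot g$, and $J\ge0$ implies $K>0$. So $J$ increases strictly along the forward arc. By (iv), $J>J(t_0)$ and $g\le g(t_0)$ on the next backward step. At the end of that step the hypotheses hold again, now with $J>0$. By induction $J$ stays above a positive constant from then on. This excludes $g\to0$, so the exit time is finite by (ii).

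Finally,

$$M^2=J+\Phi(g),\qquad \Phi=(e-\lambda)g-g^2+\tfrac23\lambda(g^2+g^3),$$

and $\Phi$ is concave on $[0,\frac14]$. The function $J(t_0)+\Phi(g)$ is nonnegative at $g=0$ and at $g=g(t_0)$, hence also between them. At the exit $J>J(t_0)$, so $M^2>0$ and therefore $D=0$.

We can now locate both transitions, using the classical tools of shooting and reversibility [15,16]. For the first transition, suppose that $\lambda\ge e$. Then $E\le2$ automatically, and $\Omega>0$ by (8). Assume that $D>0$ for all large $t$. At a zero of $M$ the amplitudes $A$ and $B$ are positive multiples of each other, so $uv>0$ in a punctured neighborhood of that instant. By (5), $M$ can then only pass from negative to positive values. By (ii) the motion eventually stays in $\Sigma$, and $g\to0$. But $\lambda\ge e$ also gives

$$J\ge g^2\,[\,1-\tfrac23\lambda(1+g)\,]>0,$$

so (v) forces an exit from $\Sigma$. This is a contradiction. Interchanging the pendula excludes $D<0$ for all large $t$. Hence $D$ changes sign infinitely often.

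In this range the exchange can be exactly complete. The initial states of the LPTs of energy $E$ form a closed curve. The first zero $t_*$ of $D$ is continuous on this curve, because $D$ changes sign there. The value $y(t_*)$ is odd under $(q_1,\dot q_1)\to(-q_1,-\dot q_1)$, so it vanishes for some initial state. For that state (10) holds, and $q_1=\dot q_1=0$ at $t=2t_*$.

Now let $\lambda<e$, and allow any $E<E_*$. Release the system from rest on the arc

$$u^2=\frac{e-w-\lambda y^2}{1-2w},\qquad x,y>0,$$

which joins the two coordinate axes. While $x>0$ we have $\ddot x<0$, so the motion leaves the quadrant in finite time. The zeros of $x$ and $y$ are simple, so the exit time is continuous along the arc.

As the release point approaches the $x$ axis, $\Omega\to\lambda-e<0$ uniformly up to the exit, and (5) gives $M<0$ there. As it approaches the $y$ axis, $\Omega\to e+\lambda(1-\psi)>0$, and $M>0$ at the exit. For some release point, therefore, $M=0$ at the exit. This is possible only at $x=y=0$. Reflecting the solution about the release instant and about the passage through the origin produces a periodic orbit. Both reflections preserve $D$. On the first quarter period $D(0)>0$ and $\dot D=-\lambda y\dot x>0$. So $D$ is bounded below by a positive constant for all time.

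We have obtained the first threshold,

$$\boxed{\ \kappa_{\rm I}=E/8\ }\tag{16}$$

*For $0<\kappa\le\frac14$ and $0<E<E_*$, an oscillation with $h_1>h_2$ for all $t\ge0$ exists if and only if $\kappa<E/8$. For $\kappa\ge E/8$, the difference $h_1-h_2$ changes sign infinitely often on every oscillation except the two NNMs, and some LPT brings the first pendulum exactly to rest at its equilibrium.*

The value (16) is also the linear stability boundary of the in-phase NNM, by a classical argument. On this mode $u=k\,\mathrm{sn}(t,k)$ with $k^2=e$. The variational equation is the Lamé equation $\ddot y+(1+\lambda-2k^2\mathrm{sn}^2t)\,y=0$, whose only finite instability interval is $1<1+\lambda<1+k^2$ [17]. The new point is that the same value governs all oscillations of energy $E$.

For the second transition we take an LPT with $q_1(0)\dot q_1(0)\ge0$ and $H\le2$, so that $E\le2$ and $g_0\le\frac14$. This includes an impulse, for which $q_1(0)=0$ and $H=h=E$, and a release from rest. Exactly one of three things happens.

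- *Exchange:* the LPT leaves $\Sigma$ through $D=0$, and the second pendulum overtakes the first in energy.
- *Reflection:* it leaves through $M=0$. The phase shift reaches a multiple of $\pi$, which marks the turning point of the beat, while $h_1>h_2$ has held throughout.
- *Critical motion:* it stays in $\Sigma$ forever and, by (ii), tends to the in-phase NNM.

Inserting (11) in (iii) and (v), we find

$$\kappa\le\frac h{16}\ \Rightarrow\ \text{reflection},\qquad \kappa\Big(16-\frac43H-\frac16H^2\Big)\ge h\ \Rightarrow\ \text{exchange}.\tag{17}$$

To show that the critical motion occurs, fix the initial state and let $\kappa$ run over $[h/16,\,3h/38]$, assuming $H\le2$ on this interval. This holds for every impulse with $E\le2$, and for every release from an angle of at most 2 radians. By (17) there is reflection at the left end and exchange at the right end.

Exchange persists under small changes of $\kappa$, because $D$ changes sign at the exit. Reflection persists as well. Indeed, at such an exit either $x=y=0$ or $uv>0$. In the first case $M$ is odd about the exit instant and changes sign. In the second, $\dot M\le0$ gives $\Omega\le0$, and by (8)

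$$K=g\,[\,\Omega-(g-\lambda\psi)\,]<0 .$$

Nearby LPTs then have $K<0$ on a forward arc slightly earlier, and (iii) applies to them.

An interval cannot be the union of two disjoint nonempty relatively open sets. So the critical couplings form a nonempty closed set. For an impulse the solution is odd in time, and for a release it is even. In both cases a critical LPT also tends to the in-phase NNM as $t\to-\infty$. Together with (17), this gives the main result.

*For every impulse of energy $0<E\le2$ there is a coupling $\kappa_{\rm II}$ at which the LPT of the original system (1) is critical, and hence homoclinic to the in-phase NNM. Every critical coupling in $(0,\frac14]$ satisfies*

$$\boxed{\ \frac E{16}<\kappa_{\rm II}<\frac{E}{16-\frac43E-\frac16E^2}\ }\tag{18}$$

*Reflection occurs for all couplings below this interval, and exchange for all couplings above it, up to $\frac14$.*

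The relative width of the interval vanishes as $E\to0$. Even at the pendulum separatrix, $E=2$, it reads $\frac18<\kappa_{\rm II}<\frac3{19}$, with a half-width below 12% of the central value.

Let $\kappa^*$ be the largest critical coupling. Above it the exit time $t_*$ is finite and continuous, and $t_*\to\infty$ as $\kappa\downarrow\kappa^*$. The number of zeros of $y$ in $(0,t_*)$ therefore tends to infinity. This number can change only when $y(t_*)=0$, and then (10) holds. *Hence there is an infinite sequence $\kappa_m\downarrow\kappa^*$ for which the transfer is exactly complete: $q_1=\dot q_1=0$ at $t=2t_*$.*

The position of $\kappa_{\rm II}$ inside (18) can be found for small $h$. Integrating (6) along a critical LPT gives the exact relation

$$\lambda-\frac h8=\frac\lambda{g_0}\int_0^\infty2uvM\,\psi\,dt .\tag{19}$$

Put $\epsilon=g_0$, $A=\sqrt\epsilon\,a$, $B=\sqrt\epsilon\,b$ and $\bar ab=d+im$. By (17), both $\lambda$ and $e-\lambda$ equal $\epsilon+O(\epsilon^2)$. By (iv), $g\le g_0$, so $|b|\le1$. Equations (2) give $\dot a=ia+O(\epsilon)$ and $\dot b=ib+O(\epsilon|b|)$.

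Let $F$ be a polynomial in $a,\bar a,b,\bar b$ that vanishes at $b=0$, and let $\langle F\rangle$ be its mean over a common rotation of $a$ and $b$. Each monomial $f$ of $F-\langle F\rangle$ obeys $\dot f=i\ell f+O(\epsilon|b|)$ with an integer $\ell\ne0$. Hence, uniformly in $T$,

$$\int_0^T(F-\langle F\rangle)\,dt=O(1+\epsilon L),\qquad L=\int_0^T|b|\,dt .\tag{20}$$

To bound $L$, write the last two equations (5) as

$$\dot d=-\epsilon\,\mathrm{Re}\,a\;\mathrm{Im}\,b+O(\epsilon^2|b|),\qquad \dot m=\epsilon\,(2|b|^2-1)\,\mathrm{Im}\,a\;\mathrm{Im}\,b+O(\epsilon^2|b|).$$

The means of the leading terms are $-\epsilon m/2$ and $\epsilon d\,(|b|^2-\frac12)$. Since $d$ and $m$ are bounded, (20) gives

$$\int_0^T\big[m+d\,(|b|^2-\tfrac12)\big]dt=O(\epsilon^{-1}+\epsilon L).$$

On a critical LPT $K\ge0$ by (iii), so (7) gives $0\le d\le|b|(1+O(\epsilon))$. Also $m\ge0$ and $d^2+m^2=|b|^2(2-|b|^2+O(\epsilon))$. Treating separately $|b|^2\le\frac12$, $\frac12\le|b|^2\le\frac34$ and $|b|^2\ge\frac34$, we see that the integrand is at least $|b|/6$ for small $\epsilon$. Thus $L=O(1/\epsilon)$ uniformly in $T$.

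Now $2uvM(\psi-g)=\epsilon^3[F+O(\epsilon|b|)]$, where

$$F=2m\,\mathrm{Im}\,a\;\mathrm{Im}\,b\,\big[\tfrac43(\mathrm{Im}\,b)^2-|b|^2\big],\qquad \langle F\rangle=2md\,|b|^2\big(\tfrac43\cdot\tfrac38-\tfrac12\big)=0 .$$

By (20), the integral in (19) equals $-\int_0^\infty g\dot g\,dt+O(\epsilon^3)=\frac12g_0^2+O(g_0^3)$. Therefore every critical coupling obeys

$$\kappa_{\rm II}=\frac h{16}+\frac{h^2}{256}+O(h^3),\tag{21}$$

where $h=E$ for an impulse.

These results can be compared with the averaged theory. At small amplitude the formulas printed in the preprint [7] reduce to $E/16$ and $E/32$, half of the values found here. The reason is that the slow equations there contain $\beta/\omega$, whereas (1) with $\kappa=\varepsilon\beta$ gives $\beta/(2\omega)$. Restore this factor, and identify the Bessel argument with the amplitude $Q$, where $h=1-\cos Q$. The second threshold of [7] then becomes

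$$\frac4{Q^2}\Big[1+J_0(Q)-2J_0\Big(\frac Q{\sqrt2}\Big)\Big]=\frac{Q^2}{32}\Big(1-\frac{4}{96}Q^2+\dots\Big).$$

Equation (21) gives $\frac{Q^2}{32}(1-\frac5{96}Q^2+\dots)$. So the single-harmonic formula departs from the true threshold already in its first finite-amplitude correction.

The function $\psi$ measures the distance of (1) from an integrable system. Replace the spring energy $8\kappa y^2$ by $8\kappa\tan^2y$, and put $g=|B|^2+\lambda\tan^2y$. The computation leading to (5) now gives $\Omega=2g-e+\lambda$, so $K$ is conserved. Up to a shift of one angle, this is a case of Inozemtsev's integrable particle systems in an external field [18]. For this spring a critical LPT requires $K_0=0$, that is, exactly $\kappa=h/16$. Moreover, $K+D^2=\lambda(g-ew)/(1-w)$, which for $E\le2$ is positive wherever $D=0$, by (9). The LPT therefore keeps $h_1>h_2$ for all time if $\kappa\le h/16$.

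For the linear spring, reflection is a statement about the first beat only. We do not exclude a later exchange through a chaotic layer, such as the one reported in [7] near the second transition. We also have not proved that the critical coupling is unique. The bounds (18) and the expansion (21) hold for all critical couplings.

In summary, both transitions of the coupled pendula have been established without averaging. The first, at $\kappa=E/8$, is the exact boundary for the existence of any permanently localized oscillation. At the second, the LPT is a homoclinic orbit of the original equations, and its coupling is enclosed explicitly for all impulses up to the pendulum separatrix.

Since (1) also describes an unbiased two-junction interferometer without damping [2], the conditions (17) give guaranteed parameter ranges for exchange and reflection of an excitation in such a device. The sequence $\kappa_m$ shows that complete transfer between the junctions remains possible in the strongly nonlinear regime.

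---

[1] O. M. Braun and Y. S. Kivshar, *The Frenkel–Kontorova Model*, Springer, Berlin (2004).

[2] K. K. Likharev, *Dynamics of Josephson Junctions and Circuits*, Gordon and Breach (1986).

[3] J. C. Eilbeck, P. S. Lomdahl and A. C. Scott, Physica D **16**, 318 (1985).

[4] V. M. Kenkre and D. K. Campbell, Phys. Rev. B **34**, 4959 (1986).

[5] L. I. Manevitch, Arch. Appl. Mech. **77**, 301 (2007).

[6] L. I. Manevitch, A. Kovaleva and Y. Starosvetsky, arXiv:1605.09264.

[7] L. I. Manevitch and F. Romeo, *Non-stationary resonance dynamics of weakly coupled pendula*, arXiv:1508.01148.

[8] M. A. Kovaleva, V. V. Smirnov and L. I. Manevitch, Nelin. Dinam. **13**, 105 (2017).

[9] V. V. Smirnov and L. I. Manevitch, arXiv:2004.08354.

[10] O. V. Gendelman and T. P. Sapsis, arXiv:1605.09603.

[11] N. Perchikov and O. V. Gendelman, arXiv:1807.11070.

[12] A. P. Markeev, Nelin. Dinam. **6**, 605 (2010).

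[13] A. P. Markeev, Nelin. Dinam. **9**, 27 (2013).

[14] V. Kaloshin, M. Levi and M. Saprykina, arXiv:1104.0580.

[15] T. Ważewski, Ann. Soc. Polon. Math. **20**, 279 (1947).

[16] J. S. W. Lamb and J. A. G. Roberts, Physica D **112**, 1 (1998).

[17] W. Magnus and S. Winkler, *Hill's Equation*, Interscience, New York (1966).

[18] V. I. Inozemtsev, Phys. Lett. A **98**, 316 (1983); Phys. Scr. **29**, 518 (1984).
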